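\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\sg}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mycase}[1]{\medskip\noindent\underbar{Case #1.}}

\begin{document}

\title{Factoring the Guo--Krattenthaler quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05A30, 11B65; Secondary 05A17, 11P81, 13D40}
\keywords{Gaussian polynomials, positivity, partition inequalities,
Hilbert series, complete intersections}

\begin{abstract}
Let $[k]=1+q+\dots+q^{k-1}$, and let $P^{(m)}$ denote the quotient of the
Gaussian polynomial $\qbin{6m}{m}$ by $[2m-1][3m-1]$. In 2014, V.~Guo and
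C.~Krattenthaler showed that $P^{(5n)}$ is a polynomial and conjectured that
only its second and its penultimate coefficients are negative. Recently,
M.~Mirzavaziri and D.~Yaqubi checked this for $n\le60$ and proved it for
$n\ge2\cdot10^{29}$ by the saddle point method.

We prove the conjecture for every $n>60$, which settles it. We also settle
its conjectured extension to $m\not\equiv2,3\pmod5$. Moreover, we show that
if $2m\le N\le Km$, then any polynomial quotient of $\qbin{N}{m}$ by a product
of $r$ $q$-integers has nonnegative coefficients, apart from a number at each
end that is bounded in terms of $r$ and $K$. In both proofs we write the
quotient as a short explicit polynomial times the Hilbert series of a complete
intersection.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $[k]=(1-q^k)/(1-q)$, and let
\begin{equation*}
\qbin{N}{m}=\prod_{j=1}^{m}\frac{1-q^{N-m+j}}{1-q^j}
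\end{equation*}
denote the generating function for partitions that fit in an $m\times(N-m)$
rectangle. For a power series $F$ we write $F_t$ for the coefficient of $q^t$,
and $F\succeq0$ means that $F_t\ge0$ for all $t$.

Gaussian polynomials are palindromic and unimodal. By an argument of
G.~Andrews \cite{An} (see also \cite[Lemma 5.1]{GK}), this implies that
$\qbin{N}{m}/[a]\succeq0$ whenever the quotient is a polynomial. The quotient
need not be unimodal, so the argument cannot be applied a second time.
V.~Guo and C.~Krattenthaler \cite{GK} met this difficulty with
\begin{equation}\label{eq:Pm}
P^{(m)}=\frac{(1-q)^2}{(1-q^{2m-1})(1-q^{3m-1})}\qbin{6m}{m}.
\end{equation}
They proved that $P^{(5n)}$ is a polynomial, so that $(10n-1)(15n-1)$ divides
$\binom{30n}{5n}$, and they proposed the following
\cite[Conjecture 7.4]{GK}.

\begin{conjecture}[Guo and Krattenthaler]\label{conj}
For every $n\ge1$, the coefficients of $q$ and $q^{125n^2-25n+3}$ in
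$P^{(5n)}$ equal $-1$, and all other coefficients are nonnegative.
\end{conjecture}

Recently, M.~Mirzavaziri and D.~Yaqubi \cite[Proposition 2.1]{MY} showed that
$P^{(m)}$ is a polynomial exactly when $m\not\equiv2,3\pmod5$. It is then
palindromic of degree $5m^2-5m+4$. Let us call such an $m$ \emph{good} if the
coefficients of $q$ and $q^{5m^2-5m+3}$ in $P^{(m)}$ equal $-1$ and all others
are nonnegative. They conjectured that every such $m\ge9$ is good
\cite[Conjecture 4.4]{MY}, and they obtained two partial results
\cite[Theorems 4.3 and 5.1]{MY}.

\begin{theorem}[Mirzavaziri and Yaqubi]\label{thm:MY}
Let $m\not\equiv2,3\pmod5$ and $m\ne1,4,6$. Then $m$ is good if
\begin{enumerate}
\item[(a)] $m\le300$, or
\item[(b)] $m\ge10^{30}$.
\end{enumerate}
\end{theorem}

Part (a) is an exact computer calculation, and part (b) comes from a
two-dimensional saddle point analysis. Our first aim is to close the gap
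between them.

\begin{theorem}\label{thm:main}
Every $m>300$ with $m\not\equiv2,3\pmod5$ is good.
\end{theorem}

Together with Theorem \ref{thm:MY}(a), this gives

\begin{corollary}\label{cor:main}
Every positive integer $m\ne1,4,6$ with $m\not\equiv2,3\pmod5$ is good.
In particular, Conjecture \ref{conj} is true.
\end{corollary}

We quote the calculation in Theorem \ref{thm:MY}(a) and have not repeated it.
It is needed only for Corollary \ref{cor:main}. Part (b) is not used.

Our second aim is to show that the lemma of Andrews can be iterated in
general, at the cost of boundedly many coefficients. Consider
\begin{equation}\label{eq:P}
P=\frac{1}{[a_1][a_2]\cdots[a_r]}\qbin{N}{m},\qquad a_1,\dots,a_r\ge2.
\end{equation}
Since $P_1=1-r$, exceptions are unavoidable when $r\ge2$.

\begin{theorem}\label{thm:general}
For all integers $r,K\ge2$ there is a constant $C=C(r,K)$ with the following
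property. If $2m\le N\le Km$ and \eqref{eq:P} is a polynomial of degree $D$,
then
\begin{equation*}
P_t\ge0\qquad\text{for } C\le t\le D-C.
\end{equation*}
\end{theorem}

Both theorems rest on a factorization $P=AB$. Let $W=\{N-m+1,\dots,N\}$, and
let $V$ be the multiset $\{2,3,\dots,m,a_1,\dots,a_r\}$, so that
\begin{equation}\label{eq:PWV}
P=(1-q)^{r-1}\,\frac{\prod_{d\in W}(1-q^d)}{\prod_{v\in V}(1-q^v)}.
\end{equation}
For $R\subseteq W$, let $U$ be the set of primes $\le m$ that divide an element
of $R$. We say that $R$ is \emph{$c$-admissible} if
\begin{itemize}
\item the elements of $R$ are pairwise coprime;
\item each has the form $kp$, where $k$ is $1$ or a prime $\le c$, and $p>c$ is
a prime not dividing $a_1\cdots a_r$;
\item $|U|=|R|+r-1$.
\end{itemize}
Put $W'=W\setminus R$, and obtain $V'$ from $V$ by deleting $U$ from
$\{2,\dots,m\}$. Then $|W'|=|V'|$ and $P=AB$, where
\begin{equation}\label{eq:AB}
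A=(1-q)^{r-1}\,\frac{\prod_{d\in R}(1-q^d)}{\prod_{v\in U}(1-q^v)},
\qquad
B=\frac{\prod_{d\in W'}(1-q^d)}{\prod_{v\in V'}(1-q^v)}.
\end{equation}

\begin{theorem}[Factorization Theorem]\label{thm:fact}
Let $c\ge K\ge2$ and $2m\le N\le Km$. Suppose that $P$ is a polynomial and that
$R$ is $c$-admissible, and put $L=r+|R|$. Assume that either
\begin{enumerate}
\item[(i)] $N\ge(L+1)m$ and $m\ge LKc$, or
\item[(ii)] $m$ is sufficiently large in terms of $L$, $K$ and $c$.
\end{enumerate}
Then $B$ is the Hilbert series of a finite-dimensional graded quotient of
$\C[x_v:v\in V']$, where $\deg x_v=v$.
\end{theorem}

We prove this in Section \ref{sec:2}. It shows that $B\succeq0$, but the factor
$A$ still has negative coefficients. The next lemma disposes of them.

\begin{lemma}[Absorption Lemma]\label{lem:abs}
Let $V'$ be a finite multiset of positive integers, and let $B$ be the Hilbert
series of a graded quotient of $\C[x_v:v\in V']$, where $\deg x_v=v$. For each
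$v\in V'$ let $u_v$ be a positive multiple of $v$, and put
\begin{equation*}
Z=1-\sum_{v\in V'}q^{u_v},\qquad T=\sum_{v\in V'}(u_v-v).
\end{equation*}
\begin{enumerate}
\item[(a)] We have $(ZB)_t\le0$ for $t>T$.
\item[(b)] Suppose that $A$ and $B$ are palindromic polynomials, and let
$\alpha=\deg A$. Let $E\succeq0$ be a nonzero polynomial such that
$\deg(EZ)<\alpha/2$ and
\begin{equation}\label{eq:hyp}
(A+EZ)_t\ge0\qquad\text{for }0\le t\le\alpha/2.
\end{equation}
Then $(AB)_t\ge0$ for $T+\deg E<t<\deg(AB)-T-\deg E$.
\end{enumerate}
\end{lemma}

In Section \ref{sec:3} we prove this lemma and deduce Theorem \ref{thm:main},
using a set $R$ with three elements. Theorem \ref{thm:general} is proved in
Section \ref{sec:4}. The last section contains a further consequence and two
open questions.

The use of complete intersections to prove that a quotient such as $B$ has
nonnegative coefficients is not new. It rests on R.~Stanley's work \cite{St},
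and it has been developed by S.~Billey and J.~Swanson \cite{BS} and by
M.~Gatzweiler, F.~Levic\'an-Santib\'a\~nez and A.~Yoshida \cite{GLY}. It does
not apply to $P$ itself, because $P_1<0$.

\section{Proof of the Factorization Theorem}\label{sec:2}

Let $\sg{I}$ denote the set of nonnegative integer combinations of the members
of $I$. The following criterion is of a kind familiar from the theory of
weighted complete intersections (see \cite{GLY}). We include a proof.

\begin{lemma}\label{lem:ci}
Suppose that $|W'|=|V'|$ and that
\begin{equation}\label{eq:hall}
|\sg{I}\cap W'|\ge|I|
\end{equation}
for every nonempty submultiset $I$ of $V'$. Then $B$ is the Hilbert series of a
finite-dimensional graded quotient of $\C[x_v:v\in V']$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the vector space of tuples $(f_d)_{d\in W'}$ with $f_d$
homogeneous of degree $d$. Let $\mathcal T_I$ be the torus of points whose
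nonzero coordinates are exactly those indexed by $I$. For $x\in\mathcal T_I$,
the equations $f_d(x)=0$ with $d\in\sg{I}\cap W'$ are independent linear
conditions on $\mathcal F$. By \eqref{eq:hall}, the variety
\begin{equation*}
\{(x,f)\in\mathcal T_I\times\mathcal F: f_d(x)=0\text{ for all }d\in W'\}
\end{equation*}
has dimension at most $\dim\mathcal F$. Its fibres over $\mathcal F$ are stable
under $x_v\mapsto\lambda^vx_v$, $\lambda\in\C^*$, so its image in $\mathcal F$
has dimension less than $\dim\mathcal F$. Hence a general tuple vanishes only
at the origin. There are as many forms as variables, so the $f_d$ form a regular
sequence. The quotient by them is finite-dimensional and has Hilbert series $B$
\cite[Section 3]{St}.
\end{proof}

It remains to verify \eqref{eq:hall}. We may assume throughout that $m\ge LKc$.

For a multiset $X$, let $\nu_e(X)$ be the number of its members divisible by
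$e$. Counting cyclotomic factors in \eqref{eq:PWV}, we see that
$\nu_e(W)\ge\nu_e(V)$ for $e\ge2$. Since $\nu_e(W)\le\lfloor m/e\rfloor+1$, the
$a_i$ are pairwise coprime. Also, each $a_i$ has a multiple in $W$. We fix one
and call it $w(a_i)$.

We claim that
\begin{equation}\label{eq:div}
\nu_e(W')\ge\nu_e(V')\qquad\text{for all }e\ge1.
\end{equation}
This is clear if $e=1$, or if $e$ divides no element of $R$. Otherwise $e$
divides exactly one element $kp$ of $R$. If $e$ is a prime $\le m$, then passing
from $W,V$ to $W',V'$ lowers both counts by one. If not, then $e>m$ and
$p\mid e$, so $\nu_e(V')=0$. This proves \eqref{eq:div}.

The form of the elements of $R$ also shows that
\begin{equation}\label{eq:avoid}
\text{a divisor $x>c$ of some $a_i$ divides no element of $R$.}
\end{equation}
In particular, the numbers $w(a_i)$ with $a_i>m$ lie in $W'$. They are distinct,
because the $a_i$ are pairwise coprime and $m^2\ge N$. So \eqref{eq:hall} holds
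if all members of $I$ exceed $m$.

From now on, suppose that the set $I_0$ of distinct values $\le m$ occurring in
$I$ is nonempty, and put
\begin{equation*}
s=|I_0|,\qquad M=\max I_0,\qquad g=\gcd I_0.
\end{equation*}
As $|I|\le s+r$, a sufficient condition for \eqref{eq:hall} is
\begin{equation}\label{eq:suff}
|\sg{I}\cap W|\ge s+L.
\end{equation}
For $y\le N$, let $y^*$ be the integer in $(N-M,N]$ that is congruent to $y$
modulo $M$. If $y\in\sg{I}$, then $y^*\in\sg{I}\cap W$. We call $I$
\emph{full} if every multiple of $g$ in $W$ lies in $\sg{I_0}$.

\begin{lemma}\label{lem:full}
If $I$ is full, then \eqref{eq:hall} holds.
\end{lemma}

\begin{proof}
Let $J$ consist of the members of $I$ not divisible by $g$. Each of these is one
of the $a_i$ and exceeds $m$. By \eqref{eq:div}, the set $\sg{I}\cap W'$
contains at least $|I|-|J|$ multiples of $g$. So it is enough to find $|J|$
elements of this set that are not divisible by $g$.

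If $g\nmid w(a)$ for all $a\in J$, we take the numbers $w(a)$. Suppose then that
$g\mid w(a)$ for some $a\in J$. In this case $w(a)\ne a$, so $a\le N/2\le N-m$.

\mycase{1} $g\le m/L$. The set $W$ contains at least $L$ multiples of $g$. The
$s$ numbers $(a+v)^*$ with $v\in I_0$ are distinct and not divisible by $g$.
All these numbers lie in $\sg{I}$, and \eqref{eq:suff} follows.

\mycase{2} $g>m/L$. Then $g>Kc$. Since $a$ and $g$ both divide $w(a)$,
\begin{equation*}
x:=\gcd(a,g)\ge\frac{ag}{N}>\frac gK>c\ge K.
\end{equation*}
No other $a'\in J$ satisfies $g\mid w(a')$. Otherwise $g$ would have two coprime
divisors exceeding $g/K$, which is impossible because $g>K^2$.

The number $a^*$ is divisible by $x$ but not by $g$, and it lies in $W'$ by
\eqref{eq:avoid}. It differs from $w(a')$ for every other $a'\in J$, because $x$
and $a'$ are coprime and $xa'>Km\ge N$. Thus $a^*$ and these $w(a')$ are the
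required $|J|$ elements.
\end{proof}

Let $X_k$ be the set of residues modulo $M$ of sums of $k$ elements of $I_0$,
repetitions allowed. Then $|X_1|=s$ and $0\in X_1$, so
$X_1\subseteq X_2\subseteq\cdots$. The set $X_1$ generates the group
$H=g\Z/M\Z$. Put $\ell=\lfloor N/m\rfloor$. The map $y\mapsto y^*$ shows that
\begin{equation}\label{eq:Xk}
|\sg{I}\cap W|\ge|X_k|\qquad\text{for }1\le k\le\ell.
\end{equation}

\begin{lemma}\label{lem:chain}
If $I$ is not full, then $|\sg{I}\cap W|\ge s+\ell-1$.
\end{lemma}

\begin{proof}
Suppose that $X_k=X_{k+1}$ for some $k\le\ell-1$. Then $X_k=H$, so every
multiple of $g$ is congruent modulo $M$ to an element of $\sg{I_0}$ that is at
most $kM\le N-m$. Adding multiples of $M$, we find that $I$ is full, contrary to
assumption. Hence $|X_\ell|\ge s+\ell-1$, and we apply \eqref{eq:Xk}.
\end{proof}

Under hypothesis (i) we have $\ell-1\ge L$. So Lemmas \ref{lem:full} and
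\ref{lem:chain} prove the theorem in that situation, which is the only one
needed in Section \ref{sec:3}. Under hypothesis (ii) we know only that
$\ell\ge2$, and we distinguish three cases.

\mycase{1} $s\ge4L$. Let $S$ be the stabilizer of $X_2=X_1+X_1$ in $H$.
Kneser's theorem \cite[Chapter 4]{Na} states that
$|X_2|\ge2|X_1+S|-|S|$. If $S\ne H$, then $X_1$ meets at least two cosets of
$S$, and so $|X_2|\ge3s/2\ge s+L$. If $S=H$, then $|X_2|=M'$, where $M'=M/g$.
By \eqref{eq:Xk}, condition \eqref{eq:suff} holds unless $M'<s+L$.

If $M'<s+L$, then the set $Y=\{v/g:v\in I_0\}$ omits fewer than $L$ integers of
$[1,M']$. As $M'\ge4L$, every integer $y$ with $2L<y\le M'+2L$ is the sum of each
of $L$ disjoint pairs in $[1,M']$: take $\{i,y-i\}$ for $L$ consecutive values of
$i$, starting from $\max(1,y-M')$. One of these pairs lies in $Y$. Since
$M'\in Y$, it follows that $\sg{Y}$ contains every integer exceeding $2L$. The
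elements of $W$ exceed $m>2Lg$, so $I$ is full and Lemma \ref{lem:full} applies.

\mycase{2} $s<4L$, and some member $v$ of $I$ is at most $m/(5L)$. Then $W$
contains at least $5L$ multiples of $v$, which gives \eqref{eq:suff}.

\mycase{3} $s<4L$, and all members of $I$ exceed $m/(5L)$. Here $|I|<5L$. Start
with the partition of $I$ into singletons. As long as there are two blocks whose
greatest common divisors $g_1,g_2$ have a positive common multiple $\le N$,
merge them. The new block has greatest common divisor at least $g_1g_2/N$, which
is at least $\varepsilon^2m/K$ if $g_1,g_2\ge\varepsilon m$.

There are fewer than $5L$ merges. Hence each final block $I'$ has greatest
common divisor $g'\ge\varepsilon_0m$, where $\varepsilon_0>0$ depends only on $L$
and $K$. For large $m$ we have $g'>c$. The sets $\sg{I'}\cap W$ for different
final blocks are disjoint, so it suffices to prove \eqref{eq:hall} for each
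$I'$.

We may assume that $I'$ has $s'\ge1$ distinct values $\le m$ and is not full. By
Lemma \ref{lem:chain}, the set $\sg{I'}\cap W$ has at least $s'+1$ elements, all
divisible by $g'$. As $g'>1$, the block contains at most one of the members
$a_i$. If it contains one, then $|I'|\le s'+1$, and $g'$ divides no element of
$R$ by \eqref{eq:avoid}. If it contains none, then $|I'|=s'$, and $g'$ divides at
most one element of $R$. In both cases \eqref{eq:hall} holds for $I'$.

\medskip
This completes the proof of the Factorization Theorem.

\section{Proof of the Absorption Lemma and Theorem \ref{thm:main}}\label{sec:3}

A monomial that is divisible by none of the powers $x_v^{u_v/v}$ has degree at
most $T$. Hence, for $t>T$, the component of degree $t$ of the algebra is spanned
by multiples of these powers. Therefore
\begin{equation*}
B_t\le\sum_{v\in V'}B_{t-u_v},
\end{equation*}
which is part (a) of the Absorption Lemma.

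For part (b), put $G=EZ$ and $\widetilde G(q)=q^\alpha G(1/q)$. The polynomial
$A+G+\widetilde G$ is symmetric about degree $\alpha/2$ and agrees with $A+G$ up
to that degree. So $A+G+\widetilde G\succeq0$ by \eqref{eq:hyp}. Now write
\begin{equation*}
AB=(A+G+\widetilde G)B-GB-\widetilde GB.
\end{equation*}
By (a), $(GB)_t\le0$ for $t>T+\deg E$. Since $B$ is palindromic,
$(\widetilde GB)_t=(GB)_{\deg(AB)-t}$. This proves (b).

We turn to Theorem \ref{thm:main}. Let $m>300$ with $m\not\equiv2,3\pmod5$, and
take
\begin{equation*}
N=6m,\qquad r=2,\qquad a_1=2m-1,\qquad a_2=3m-1,
\end{equation*}
so that $P=P^{(m)}$ is a polynomial of degree $D=5m^2-5m+4$.

R.~Breusch \cite{Br} proved that $[k,9k/8]$ contains a prime for every integer
$k\ge48$. So $(x,9(x+1)/8]$ contains a prime for every real $x\ge48$, and we may
choose primes
\begin{equation*}
\frac{3m}4<p_1<\frac{6m}7,\qquad
\frac{5m}2<p_2<3m-1,\qquad
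\frac{5m}3<p_3<2m-1.
\end{equation*}
None of them divides $a_1a_2$. Indeed, $2<a_1/p_1<3<a_2/p_1<4$, while $p_2$ and
$p_3$ exceed $a_2/2$ and differ from $a_1$ and $a_2$. Thus
\begin{equation*}
R=\{7p_1,2p_2,3p_3\}
\end{equation*}
is a $7$-admissible subset of $W$, with $U=\{2,3,7,p_1\}$. Hypothesis (i) of the
Factorization Theorem holds with $L=5$, $K=6$ and $c=7$. Hence $B$ is a Hilbert
series as described there, and it is palindromic by \eqref{eq:AB}. The members
of $V'$ are distinct, and the largest is $3m-1$.

Put $d=2p_2$ and $d'=3p_3$. The other factor is
\begin{equation}\label{eq:A}
A=F\cdot(1-q^{d})(1-q^{d'})\sum_{k=0}^{6}q^{kp_1},
\qquad
F=\frac{1-q}{(1-q^2)(1-q^3)(1-q^7)}.
\end{equation}
It is the product of $(1-q^d)/(1-q^2)$, $(1-q^{d'})/(1-q^3)$ and the cyclotomic
polynomial $\Phi_{7p_1}$. So it is a palindromic polynomial of degree
\begin{equation*}
\alpha=d+d'+6p_1-11>10m.
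\end{equation*}

Since
\begin{equation*}
F=\frac{1-q+q^2}{(1-q^6)(1-q^7)},
\end{equation*}
the coefficient $F_t$ is the sum of the terms with indices $t,t-7,t-14,\dots$ in
the sequence $1,-1,1,0,0,0,\dots$ of period $6$. Hence $F_{t+42}=F_t+1$ for
$t\ge0$. The first $42$ coefficients are listed in Table \ref{tab}.

\begin{table}[ht]
\begin{equation*}
\begin{array}{r|rrrrrrr}
 &j=0&1&2&3&4&5&6\\ \hline
F_{j}   &1&-1&1&0&0&0&1\\
F_{7+j} &0&0&1&0&0&1&0\\
F_{14+j}&1&0&1&0&1&0&1\\
F_{21+j}&1&0&1&1&0&1&1\\
F_{28+j}&1&0&2&0&1&1&1\\
F_{35+j}&1&1&1&1&1&1&1
\end{array}
\end{equation*}
\caption{The coefficients $F_t$ for $0\le t\le41$}\label{tab}
\end{table}

We read off that $|F_t-t/42|\le2$ for $t\ge0$, that $F_1=-1$ is the only negative
coefficient, and that $F_t\ge2$ for $t\ge86$. Moreover, $F_t=0$ exactly for
\begin{equation}\label{eq:zeros}
t=3,4,5,7,8,10,11,13,15,17,19,22,25,29,31,43.
\end{equation}

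Let $h(t)$ be the coefficient of $q^t$ in $F\cdot(1-q^d)(1-q^{d'})$. For
$t\le5m$ we have $h(t)=F_t$. For $5m<t\le\alpha/2$ we have
$d+d'-t>5m-3p_1>17m/7$, and so
\begin{equation*}
h(t)=F_t-F_{t-d}-F_{t-d'}
\ge\frac{\min(t,d,d',d+d'-t)}{42}-6>\frac{17m}{294}-6>2.
\end{equation*}
Thus, up to degree $\alpha/2$, the only negative value of $h$ is $h(1)=-1$, and
$h(t)\ge2$ for $t\ge86$. As $A_t=\sum_{k=0}^6h(t-kp_1)$ and $p_1>225$, we obtain
\begin{equation}\label{eq:At}
A_t=F_t\quad(0\le t<p_1),\qquad A_t\ge1\quad(p_1\le t\le\alpha/2).
\end{equation}

We now apply the Absorption Lemma with $E=q$. By \eqref{eq:zeros}, exactly
thirteen members $v$ of $V'$ have $F_{v+1}=0$. For these we choose $u_v$ as
follows:
\begin{equation*}
\setlength{\arraycolsep}{4pt}
\begin{array}{c|ccccccccccccc}
v  &4&6&9&10&12&14&16&18&21&24&28&30&42\\ \hline
u_v&88&102&99&100&96&98&112&108&105&120&140&90&126
\end{array}
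\end{equation*}
For all other $v\in V'$ we put $u_v=v$. Then $T=1384-234=1150$ and
$\deg(qZ)=3m<\alpha/2$.

Condition \eqref{eq:hyp} holds with equality at $t=1$. For $t\ne1$ it asks that
$A_t$ be at least the number of $v\in V'$ with $u_v=t-1$. If $t-1$ occurs in the
second row above, this number is at most $2$, and $A_t=F_t\ge2$. Otherwise it is
at most $1$, and it equals $1$ only if $F_t\ge1$. So \eqref{eq:hyp} follows from
\eqref{eq:At}, and we conclude that
\begin{equation}\label{eq:middle}
P_t\ge0\qquad\text{for }1151<t<D-1151.
\end{equation}

Since $1151<5m$ and $P$ is palindromic, it remains to treat $t\le5m$. This range
is covered by an injection in \cite[Section 3]{MY}, but it also follows quickly
from the Absorption Lemma. By \eqref{eq:PWV},
$P\equiv QB'\pmod{q^{5m+1}}$, where
\begin{equation*}
Q=\frac{F}{(1-q^4)(1-q^5)},\qquad B'=\prod_{v\in V''}\frac1{1-q^v},
\end{equation*}
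and $V''=\{6,8,9,\dots,m,a_1,a_2\}$. Because $F_1+F_6=0$, the series $F/(1-q^5)$
has no negative coefficient beyond that of $q$. Hence $Q_t\ge Q_{t-4}$ for
$t\ge2$. Also
\begin{equation*}
Q=1-q+q^2+q^4+q^6+q^7+q^8+q^9+\cdots,
\end{equation*}
so $Q_t\ge1$ for all $t\ge6$.

Put $Z'=1-\sum_{v\in V''}q^v$. Then $Q+qZ'\succeq0$, and part (a) of the
Absorption Lemma, applied to a polynomial ring, gives $1-Z'B'\succeq0$. Therefore
\begin{equation*}
QB'+q=(Q+qZ')B'+q(1-Z'B')\succeq0.
\end{equation*}
So $P_t\ge0$ for $t\le5m$ with $t\ne1$, while $P_1=-1$. Together with
\eqref{eq:middle}, this proves Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:general}}\label{sec:4}

In this section all constants depend only on $r$ and $K$. Since $D\le Km^2$, any
bounded range of $m$ can be covered by enlarging $C$. So we may assume that $m$
is large.

Fix primes $c_1<\dots<c_{r+1}$ exceeding $\max(K,4)$, and put $c=c_{r+1}$. For
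$1\le k\le c$, the endpoints of the interval $((N-m)/k,N/k]$ are at least $m/c$,
and their ratio is at least $K/(K-1)$. By the prime number theorem, the number of
primes in this interval tends to infinity with $m$, uniformly in $N$. Each
$a_i\le N$ has at most one prime factor exceeding $m/c$. We can therefore choose
distinct primes $p_1,\dots,p_{r+1},d,d'$, all exceeding $c$ and none dividing
$a_1\cdots a_r$, such that
\begin{equation*}
R=\{c_1p_1,\dots,c_{r+1}p_{r+1},d,d'\}\subseteq W.
\end{equation*}
Here $p_j<m<d,d'$, so $U$ consists of the $2r+2$ primes $c_j$ and $p_j$. Thus $R$
is $c$-admissible, and the Factorization Theorem applies under hypothesis (ii).

This time $A$ is the palindromic polynomial
\begin{equation*}
A=[d][d']\prod_{j=1}^{r+1}\Phi_{c_jp_j}=F\cdot(1-q^d)(1-q^{d'})\,\Pi,
\end{equation*}
where
\begin{equation*}
F=\frac{(1-q)^{r-1}}{\prod_{j=1}^{r+1}(1-q^{c_j})},\qquad
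\Pi=\prod_{j=1}^{r+1}\ \sum_{k=0}^{c_j-1}q^{kp_j}.
\end{equation*}
Every element of $R$ exceeds $N/2$, so
$\deg\Pi>(r+1)\cdot\frac45\cdot\frac N2\ge\frac{6N}5$. Hence $\alpha=\deg A$
satisfies
\begin{equation}\label{eq:alpha}
\frac{11N}{5}-O(1)\le\alpha<d+d'+\deg\Pi.
\end{equation}

The rational function $F$ has a double pole at $q=1$, and its other poles are
simple and lie at roots of unity. So $F_t=\gamma t+O(1)$ for $t\ge0$, where
$\gamma=1/(c_1\cdots c_{r+1})$. The polynomial $\Pi$ is a sum of
$c_1\cdots c_{r+1}$ monomials $q^\sigma$. Therefore
\begin{equation*}
A_t=\gamma\sum_\sigma\tau(t-\sigma)+O(1),\qquad
\tau(x)=\max\bigl(0,\min(x,d,d',d+d'-x)\bigr).
\end{equation*}
We claim that there is a positive integer constant $C_0$ with
\begin{equation}\label{eq:lower}
A_t\ge\gamma\min(t,N/4)-C_0\qquad\text{for }0\le t\le\alpha/2.
\end{equation}
For $t\le N/4$, the term $\sigma=0$ suffices. For $t>N/4$, take the largest
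exponent $\sigma\le t-N/4$ and put $x=t-\sigma$. Consecutive exponents of $\Pi$
differ by at most $\max_jp_j\le N/5$, so $x<N/2$ if $\sigma<\deg\Pi$. If
$\sigma=\deg\Pi$, then $x\le(d+d')/2$ by \eqref{eq:alpha}. In either case
$N/4\le x\le(d+d')/2$, whence $\tau(x)\ge N/4$. This proves \eqref{eq:lower}.

Put $C_1=\lceil C_0/\gamma\rceil$ and $E=C_0(1+q+\dots+q^{C_1})$. By
\eqref{eq:lower}, $(A+E)_t\ge0$ for $t\le\alpha/2$. Choose a positive integer
constant $C_2$ such that
\begin{equation}\label{eq:C2}
\gamma\min(t,N/4)-C_0\ge4C_0(C_1+1)\sqrt t\qquad\text{for }C_2\le t\le N+C_1.
\end{equation}
This is possible for all large $m$. Let $u_v$ be the least multiple of $v$ that
is at least $C_2$. Then $C_2\le u_v\le N$, so
$\deg(EZ)\le N+C_1<\alpha/2$ by \eqref{eq:alpha}.

No value occurs more than twice in $V'$, so $T\le2C_2^2$. Moreover, an integer
$u$ has at most $2\sqrt u$ divisors, and so it equals $u_v$ for at most
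$4\sqrt u$ members $v$. It follows that the coefficient of $q^t$ in
$E\sum_vq^{u_v}$ is at most $4C_0(C_1+1)\sqrt t$, and that it vanishes unless
$C_2\le t\le N+C_1$.

Thus \eqref{eq:lower} and \eqref{eq:C2} imply \eqref{eq:hyp}. The Absorption
Lemma now gives Theorem \ref{thm:general} for large $m$, with
$C=2C_2^2+C_1+1$.

\section{Further Observations}\label{sec:5}

For large $m$, the sign pattern of Conjecture \ref{conj} does not depend on the
particular numbers $6m$, $2m-1$ and $3m-1$.

\begin{corollary}
Let $K\ge2$, let $m$ be sufficiently large in terms of $K$, and let
$2m\le N\le Km$. If $a,b\ge7$ and $P=\qbin{N}{m}/([a][b])$ is a polynomial of
degree $D$, then
\begin{equation*}
P+q+q^{D-1}\succeq0.
\end{equation*}
\end{corollary}

Indeed, $a$ and $b$ are coprime, hence distinct, and $P$ agrees modulo $q^{m+1}$
with
\begin{equation*}
\frac{1-q}{(1-q^a)(1-q^b)\prod_{j=2}^m(1-q^j)}.
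\end{equation*}
By \cite[Theorem 3.3]{MY}, for $m\ge9$ and distinct $a,b\ge7$ the only negative
term of this series is $-q$. Once $m\ge C(2,K)$, Theorem \ref{thm:general} and
the symmetry of $P$ account for all the other coefficients.

Two questions remain open. The first is whether the restriction $N\le Km$ can be
dropped from Theorem \ref{thm:general} when $m$ is large in terms of $r$. Some
such condition on $m$ is needed: for $m=1$, $N=2b$ and $b$ odd, the quotient
\begin{equation*}
\frac{[2b]}{[2][b]}=1-q+q^2-\dots+q^{b-1}
\end{equation*}
alternates throughout. The second is \cite[Conjecture 4.5]{MY}, which predicts,
for $m\ge9$ with $m\not\equiv2,3\pmod5$, that the coefficients of
$\qbin{6m}{m}/[2m-1]$ increase weakly from that of $q$ to the middle. It was
proposed as a route to Conjecture \ref{conj}, and our argument neither uses nor
proves it.

\begin{thebibliography}{9}

\bibitem{An}
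G.~E. Andrews, \emph{The Friedman--Joichi--Stanton monotonicity conjecture at
primes}, Unusual Applications of Number Theory, DIMACS Ser. Discrete Math.
Theoret. Comput. Sci., vol.~64, Amer. Math. Soc., 2004, pp.~9--15.

\bibitem{BS}
S.~C. Billey and J.~P. Swanson, \emph{Cyclotomic generating functions},
Electron. J. Combin. \textbf{31} (2024), no.~4.

\bibitem{Br}
R.~Breusch, \emph{Zur Verallgemeinerung des Bertrandschen Postulates, da\ss\
zwischen $x$ und $2x$ stets Primzahlen liegen}, Math. Z. \textbf{34} (1932),
505--526.

\bibitem{GLY}
M.~Gatzweiler, F.~Levic\'an-Santib\'a\~nez and A.~Yoshida, \emph{Cyclotomic
generating functions, empty weighted complete intersections and positivity},
preprint, 2026, arXiv:2603.22226.

\bibitem{GK}
V.~J.~W. Guo and C.~Krattenthaler, \emph{Some divisibility properties of
binomial and $q$-binomial coefficients}, J. Number Theory \textbf{135} (2014),
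167--184.

\bibitem{MY}
M.~Mirzavaziri and D.~Yaqubi, \emph{Graph binomial coefficients and a positivity
conjecture of Guo and Krattenthaler}, preprint, 2026, arXiv:2610.19249.

\bibitem{Na}
M.~B. Nathanson, \emph{Additive Number Theory: Inverse Problems and the Geometry
of Sumsets}, Graduate Texts in Mathematics, vol.~165, Springer, 1996.

\bibitem{St}
R.~P. Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math.
\textbf{28} (1978), 57--83.

\end{thebibliography}

\end{document}
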